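# GROMOV INVARIANTS FOR MAPS FROM AN ELLIPTIC CURVE TO $G(2,k)$ BY ELEMENTARY MODIFICATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula of Bertram, Daskalopoulos and Wentworth for the Gromov invariants of maps from an elliptic curve to the Grassmannian $G(2,k)$. An elementary modification at one point relates the Quot schemes of consecutive degrees. This reduces every invariant to a single Chern number of a projective bundle over the curve. The proof uses no wall-crossing, degeneration, virtual classes or localization.

## 1. Introduction

In [B-D-W] Bertram, Daskalopoulos and Wentworth defined the Gromov invariants of maps from a fixed curve to a Grassmannian as Chern numbers on a Quot scheme. Their main result, Theorem 1.7 of that paper, evaluates these numbers for maps from an elliptic curve to $G(2,k)$, confirming in that case a conjecture of Vafa and Intriligator [I]. The aim of this paper is to prove their theorem by elementary means.

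Fix a complex elliptic curve $C$, a point $p\in C$ and an integer $k\ge 2$. Let $Q_d$ be the Quot scheme of subsheaves of $\mathcal O_C^k$ of rank two and degree $-d$. Let $\mathcal E$ be the dual of the universal subsheaf on $C\times Q_d$, and put $X_i=c_i(\mathcal E_p)$, where $\mathcal E_p$ is the restriction to $\{p\}\times Q_d$. We shall see that $Q_d$ has pure dimension $kd$ when $d\ge k$. For such $d$, and for $m+2n=kd$, the invariants are

$$\langle X_1^mX_2^n\rangle_d=\int_{Q_d}X_1^mX_2^n. \tag{1.1}$$

In lower degrees they are defined in [B-D-W, §5.1] by

$$\langle X_1^mX_2^n\rangle_d=\langle X_1^mX_2^{n+k\delta}\rangle_{d+2\delta},\qquad \delta\gg0. \tag{1.2}$$

**Theorem 1.3.** *For every $d\ge k$ and $0\le n\le kd/2$,*

$$\langle X_1^{kd-2n}X_2^n\rangle_d=(-1)^{d+1}k\,2^{kd-2n-1}-(-1)^{d+1}\frac{k^2}{2}\sum_{\substack{j\in\mathbb Z\\ n/k\le j\le d-n/k}}\binom{kd-2n}{kj-n}.$$

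*With the convention (1.2), the formula holds for every $d\ge0$.*

The proof has two steps. Let $x,y$ be the Chern roots of $\mathcal E_p$ on its projectivization, and let $N(a,b)$ be the integral of $x^ay^b$, where $a+b=kd+1$. In §3 we show that adding $k$ to either exponent only changes the sign of $N(a,b)$. We may therefore assume that $d$ is odd and $|a-b|<k$. In §4 we show that the integral then involves only stable bundles, and this gives $N(a,b)=k(a-b)/2$. Theorem 1.3 follows in §5 from the binomial theorem.

The original proof embeds $Q_d$ in a moduli space of vortices and follows the intersection numbers through a sequence of flips, with separate starting calculations in odd and even degree. Later proofs treat all genera and ranks. Siebert and Tian [S-T] use quantum cohomology and a degeneration of the curve. Bertram combines an induction on the genus [Be1] with quantum Schubert calculus [Be2]. The most direct proof known to us is that of Marian and Oprea [M-O], who construct a virtual class on the Quot scheme, apply virtual localization [G-P], and sum the contributions of products of symmetric powers of the curve. Our argument covers only the case of genus one and rank two treated in [B-D-W]. It needs none of this machinery, and the only integral to be evaluated is the one in Calculation 4.3.

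The ingredients have precedents.

- Elementary modifications give the Hecke correspondences of Narasimhan and Ramanan [N-R]. For their action on the homology of Quot schemes see [M-N] and [J-L]. They also underlie Belkale's shift operations on Gromov–Witten numbers [Bel], and the antisymmetry used by Szenes and Trapeznikova to prove the Verlinde formula [Sz-T]. Our modification, performed twice, gives the embedding $Q_d\subset Q_{d+2}$ of [B-D-W].
- The projective bundle of §4.1 and its Chern number appear in [B-D-W, Calculation 5.14]. They rest on Atiyah's classification [A].
- The idea that a high power of the top Chern class transfers an integral from the Quot scheme to such a bundle is due to Marian [M]. Her theorem assumes genus at least two and, in rank two, a remaining factor of degree at most $k/2$. We need degree $k-2$, which we reach with an explicit section.

What we add is the observation that a single modification, which changes the parity of $d$, brings every invariant into the range where this transfer is valid. No result of the papers just listed is assumed below.

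## 2. The Quot scheme

In this section we recall two standard facts and check that $Q_d$ has the expected dimension. Cohomology has rational coefficients throughout.

By dualizing, we regard a point of $Q_d$ as a pair $(E,\phi)$, where $E$ is a bundle of rank two and degree $d$, and $\phi=(\phi_1,\dots,\phi_k):\mathcal O_C^k\to E$ is generically surjective. Likewise, a morphism $T\to Q_d$ is the same as an isomorphism class of pairs $(E,\phi)$ on $C\times T$, with $E$ locally free, whose restriction to every fiber is of this kind.

**Fact 2.1** ([H-L, Proposition 2.2.8]). *At a point $0\to S\to\mathcal O_C^k\to F\to0$, the Quot scheme has dimension at least $\dim\operatorname{Hom}(S,F)-\dim\operatorname{Ext}^1(S,F)$. If equality holds, it is a local complete intersection there. If $\operatorname{Ext}^1(S,F)=0$, it is smooth there, of dimension $\dim\operatorname{Hom}(S,F)$.*

**Fact 2.2** ([Ful, §14.1]). *Let $s$ be a section of a bundle $G$ of rank $r$ on a scheme $X$ of pure dimension, and let $Z$ be its zero scheme. Then $c_r(G)\cap[X]$ is the image of a canonical cycle class on $Z$, which does not change when $X$ is replaced by an open neighborhood of $Z$. If $X$ is Cohen–Macaulay and $Z$ has pure codimension $r$, this class is $[Z]$.*

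The next lemma is a parameter count. For a detailed study of the open subscheme of maps, see [Br].

**Lemma 2.3.** *For $d\ge k$, the scheme $Q_d$ is a local complete intersection of pure dimension $kd$. The locus where $H^1(E)=0$ is smooth and dense.*

*Proof.* Put $F=\mathcal O_C^k/E^*$. By Riemann–Roch,

$$\chi(E\otimes F)=k\chi(E)-\chi(E\otimes E^*)=kd,$$

and $\operatorname{Ext}^1(E^*,F)=H^1(E\otimes F)$ is a quotient of $H^1(E)^k$. By Fact 2.1, every component has dimension at least $kd$, and $Q_d$ is smooth of dimension $kd$ where $H^1(E)=0$.

Suppose $H^1(E)\ne0$. By Serre duality $E^*\subset\mathcal O_C^k$ has a nonzero section, so it contains $\ell\otimes\mathcal O_C$ for some line $\ell\subset\mathbb C^k$. It is determined by $\ell$ and by its image in $(\mathbb C^k/\ell)\otimes\mathcal O_C$, which is a line bundle of degree $-d$. The line $\ell$, the line bundle, and its inclusion up to scale depend on

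$$(k-1)+1+\big((k-1)d-1\big)=kd-(d-k+1)<kd$$

parameters. Hence this locus contains no component. Thus $Q_d$ has pure dimension $kd$, and Fact 2.1 shows that it is a local complete intersection. ∎

## 3. Elementary modifications

We now compare consecutive degrees. Let $\pi:P_d\to Q_d$ be the $\mathbb P^1$-bundle of rank one quotients $\lambda:E_p\to L$. It carries a tautological sequence

$$0\longrightarrow\mathcal M\longrightarrow\pi^*\mathcal E_p\longrightarrow\mathcal L\longrightarrow0.$$

Put $x=c_1(\mathcal L)$ and $y=c_1(\mathcal M)$, so that $X_1=x+y$ and $X_2=xy$.

Any polynomial $f(x,y)$ can be written as $f_0+xf_1$ with $f_0,f_1$ symmetric. Since $\pi_*1=0$ and $\pi_*x=1$, we have

$$\pi_*f(x,y)=f_1=\frac{f(x,y)-f(y,x)}{x-y}, \tag{3.1}$$

where the right side is read as a polynomial in $X_1,X_2$. For $d\ge k$, and $a,b\ge0$ with $a+b=kd+1$, define

$$N(a,b)=\int_{P_d}x^ay^b.$$

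The degree $d$ is determined by $a+b$, so we omit it from the notation.

**Lemma 3.2.** *The scheme $P_d$ is isomorphic to the zero scheme of a section of $\mathcal L^{\oplus k}$ on $P_{d+1}$. Under this embedding, $x$ restricts to $y$ and $y$ restricts to $x$.*

*Proof.* Let $T$ be any scheme, let $D=\{p\}\times T$, and let $t$ be a local equation for $p$ in $C$. Given a rank two bundle $E$ on $C\times T$ and a line bundle quotient $\lambda:E|_D\to L$, set

$$E^-=\ker(E\to L),\qquad \lambda^-:E^-|_D\longrightarrow\ker\lambda,$$

where $\lambda^-$ is induced by the inclusion $E^-\subset E$.

Choose a local frame $e_1,e_2$ of $E$ with $\lambda(e_1)=0$. Then $e_1,te_2$ is a frame of $E^-$, the map $\lambda^-$ is surjective, and its kernel is spanned by $te_2$. So $E^-$ is locally free, its degree on the fibers is one less than that of $E$, and the construction commutes with base change. Moreover

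$$\ker\lambda^-\cong L\otimes\mathcal O(-D)|_D\cong L,$$

so the kernel and quotient line bundles are exchanged.

A second application gives the frame $te_1,te_2$, with kernel spanned by $te_1$. This is $(E,\lambda)$ twisted by $\mathcal O(-D)$. Hence the operation $(E,\lambda)\mapsto(E^-,\lambda^-)$ is invertible.

Finally, a map $\phi:\mathcal O^k\to E$ factors through $E^-$ exactly when the section $\lambda\circ\phi|_D$ of $L^{\oplus k}$ vanishes. Generic surjectivity is unaffected, because $E^-=E$ away from $D$. Thus the zero scheme of this section on $P_{d+1}$ represents the same functor as $P_d$. ∎

**Proposition 3.3.** *For $a+b=kd+1$ with $d\ge k$,*

$$N(a+k,b)=N(a,b+k)=-N(a,b).$$

*Proof.* By (3.1), $N$ is antisymmetric. By Lemma 2.3, $P_{d+1}$ is Cohen–Macaulay and $P_d$ has pure codimension $k$ in it. Lemma 3.2 and Fact 2.2 then give $[P_d]=x^k\cap[P_{d+1}]$, and so

$$N(a+k,b)=\int_{P_d}y^ax^b=N(b,a)=-N(a,b).$$

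The other equality follows by antisymmetry. ∎

## 4. Stable bundles of odd degree

Throughout this section $d=2e+1\ge k$, so that $e\ge1$. We compute the invariants containing a sufficiently high power of $X_2$.

### §4.1 A projective bundle

Let $\rho:C\times C\to C$ be the second projection, let $\Delta$ be the diagonal, and let $H=\{p\}\times C$.

**Lemma 4.1.** *There is an extension*

$$0\longrightarrow\mathcal O(eH)\longrightarrow\mathcal U\longrightarrow\mathcal O(eH+\Delta)\longrightarrow0 \tag{4.2}$$

*on $C\times C$ whose restrictions to the curves $C\times\{u\}$ are the stable bundles of rank two and degree $d$, each occurring once. These bundles have $H^1=0$, and $V=\rho_*\mathcal U$ is a vector bundle of rank $d$ and degree $e$.*

*Proof.* Applying $\rho_*$ to $0\to\mathcal O(-\Delta)\to\mathcal O\to\mathcal O_\Delta\to0$ gives $\rho_*\mathcal O(-\Delta)=0$ and $R^1\rho_*\mathcal O(-\Delta)\cong R^1\rho_*\mathcal O\cong\mathcal O_C$. A nowhere vanishing section of this last sheaf defines an extension of $\mathcal O(\Delta)$ by $\mathcal O$. Its restriction to $C\times\{u\}$ is the unique nonsplit extension of $\mathcal O_C(u)$ by $\mathcal O_C$.

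This restriction is stable, since a line subbundle of positive degree would split it. Conversely, a stable bundle of rank two and degree one has a nonzero section by Riemann–Roch, and the section has no zeros by stability. The bundle is therefore such an extension, and $u$ is determined by its determinant. Twisting by $\mathcal O(eH)$ gives (4.2).

Both line bundles in (4.2) have positive degree on the fibers of $\rho$. So $H^1$ vanishes on the fibers, and $V$ is a bundle of rank $d$ whose formation commutes with base change. It has a filtration with quotients

$$\rho_*\mathcal O(eH),\qquad\rho_*\mathcal O(eH),\qquad\mathcal O(eH+\Delta)|_\Delta.$$

The first two are trivial, and the third has degree $e+\Delta^2=e$. ∎

Let $B\to C$ be the bundle of lines in $V^{\oplus k}$. It is a smooth projective variety of dimension $kd$. Stable bundles have only scalar automorphisms, so the points of $B$ are the isomorphism classes of pairs $(E,\phi)$ with $E$ stable and $\phi:\mathcal O_C^k\to E$ nonzero. These pairs form a tautological family $\mathcal O^k\to\mathcal U\otimes\mathcal O_B(1)$ on $C\times B$. We denote its bundle again by $\mathcal E$, and put $X_i=c_i(\mathcal E_p)$.

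**Calculation 4.3.** *If $m+2n=kd$, then $\int_BX_1^mX_2^n=k\,2^{m-1}$.*

*Proof.* Let $z=c_1(\mathcal O_B(1))$, and let $\eta$ be the class of a fiber of $B\to C$. Then

$$\eta^2=0,\qquad\int_B\eta z^{kd-1}=1,\qquad\int_Bz^{kd}=-\deg V^{\oplus k}=-ke.$$

By (4.2), the Chern roots of $\mathcal E_p$ are $z$ and $z+\eta$. Hence $X_1=2(z+\eta/2)$ and $X_2=(z+\eta/2)^2$. The integral is therefore

$$2^m\int_B(z+\eta/2)^{kd}=2^m\Big(\frac{kd}{2}-ke\Big)=k\,2^{m-1}.\qquad∎$$

### §4.2 Comparison with the Quot scheme

Choose distinct points $p_1,\dots,p_{e-1},q_0,q_1,\dots,q_k$ of $C$, and put $D_i=p_1+\dots+p_{e-1}+q_i$ for $1\le i\le k$. Consider the following $ke+1$ vanishing conditions on a $k$-tuple $\phi$ of sections of a bundle:

$$\phi_i|_{D_i}=0\quad(1\le i\le k),\qquad(\phi_1+\dots+\phi_k)(q_0)=0. \tag{4.4}$$

**Lemma 4.5.** *A $k$-tuple $\psi$ of sections of a line bundle $L$ of degree at most $e$ satisfies (4.4) only if $\psi=0$.*

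*Proof.* If $\psi_i\ne0$, its divisor is exactly $D_i$, and $L\cong\mathcal O_C(D_i)$. Distinct points of an elliptic curve are not linearly equivalent, so this happens for at most one $i$. The last condition then forces $\psi_i(q_0)=0$, which is impossible because $q_0\notin D_i$. ∎

**Proposition 4.6.** *If $d=2e+1\ge k$, $m+2n=kd$ and $n>ke$, then*

$$\langle X_1^mX_2^n\rangle_d=k\,2^{m-1}.$$

*Proof.* Let $U\subset B$ be the open set where $\phi$ is generically surjective. The tautological family defines an injective morphism $U\to Q_d$, whose image is the set of pairs with $E$ stable. By Lemmas 2.3 and 4.1, this image lies in the smooth locus. An injective morphism between smooth complex varieties of equal dimension is an open embedding. So we may regard $U$ as open in both $B$ and $Q_d$, with the same family of pairs.

On either space, (4.4) defines the zero scheme of a section $s$ of a bundle $G$, which is a direct sum of $ke+1$ bundles of the form $\mathcal E_q$ with $q\in C$. Since $C$ is connected, the top Chern class of $G$ in cohomology is $X_2^{ke+1}$. We claim that on both spaces the zeros of $s$ lie in $U$.

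If $(E,\phi)\in Q_d\setminus U$, then $E$ is not stable, so it has a quotient line bundle $L$ of degree at most $e$. The composite $\mathcal O_C^k\to E\to L$ is nonzero because $\phi$ is generically surjective. By Lemma 4.5 the composite violates (4.4), and therefore so does $\phi$.

If $(E,\phi)\in B\setminus U$, then the nonzero map $\phi$ factors through a line subbundle $L\subset E$. By stability $\deg L\le e$. Since $L\to E$ is injective on every fiber, Lemma 4.5 again shows that $\phi$ violates (4.4). This proves the claim.

By Fact 2.2, the classes $X_2^{ke+1}\cap[Q_d]$ and $X_2^{ke+1}\cap[B]$ are thus images of one and the same cycle class on the projective scheme $\{s=0\}\subset U$. Evaluating $X_1^mX_2^{n-ke-1}$ on this class gives

$$\int_{Q_d}X_1^mX_2^n=\int_BX_1^mX_2^n,$$

and Calculation 4.3 finishes the proof. ∎

## 5. Intersection numbers

### §5.1 Proof of the formula

For an integer $a$, let $\bar a$ be its representative modulo $k$ in $\{1,\dots,k\}$.

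**Calculation 5.1.** *If $a+b=kd+1$ with $d\ge k$, then*

$$N(a,b)=(-1)^{d+1}\,\frac k2\,(2\bar a-k-1).$$

*Proof.* By Proposition 3.3, both sides change sign when $k$ is added to $a$ or to $b$. Since $b\equiv1-a\pmod k$, we may therefore assume that

$$a=ke+\bar a,\qquad b=ke+(k+1-\bar a),\qquad d=2e+1$$

for some large $e$. Both exponents now exceed $ke$. Write

$$\pi_*(x^ay^b)=\frac{x^ay^b-x^by^a}{x-y}=g(X_1,X_2).$$

The polynomial $g$ is divisible by $X_2^{ke+1}$. Applying Proposition 4.6 to each of its monomials gives $N(a,b)=\frac k2\,g(2,1)$. Finally, $g(2,1)$ is the value of the displayed quotient at $x=y=1$, which is $a-b=2\bar a-k-1$. ∎

*Proof of Theorem 1.3.* Let $d\ge k$ and $m=kd-2n$. By (3.1), $\pi_*(x-y)=2$. Hence

$$2\langle X_1^mX_2^n\rangle_d=\int_{P_d}(x-y)(x+y)^m(xy)^n=\sum_{i=0}^m\binom mi\Big[N(n+i+1,\,n+m-i)-N(n+i,\,n+m-i+1)\Big].$$

When $a$ increases by one, $\bar a$ increases by one, except that it drops by $k-1$ when $k$ divides $a$. By Calculation 5.1, the bracket therefore equals $(-1)^{d+1}k$ if $k\nmid n+i$, and $(-1)^{d+1}(k-k^2)$ if $k\mid n+i$. Writing $n+i=kj$ in the second case, we obtain

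$$2\langle X_1^mX_2^n\rangle_d=(-1)^{d+1}\Big(k\,2^m-k^2\sum_{n/k\le j\le d-n/k}\binom m{kj-n}\Big). \tag{5.2}$$

This is the stated formula. Its right side is unchanged by $(d,n)\mapsto(d+2\delta,n+k\delta)$, as one sees by replacing $j$ with $j+\delta$. So (1.2) is independent of $\delta$, and the formula holds for all $d\ge0$. ∎

### §5.2 The formula of Vafa and Intriligator

We close by recovering the form of the result given in [B-D-W, Theorem 5.27]. Regard $W=(x^{k+1}+y^{k+1})/(k+1)$ as a polynomial in $X_1=x+y$ and $X_2=xy$.

**Corollary 5.3.** *The invariant $\langle X_1^mX_2^n\rangle_d$ is the sum of the values of $X_1^mX_2^n$ at the critical points of $W+X_1$.*

*Proof.* Where $x\ne y$, the functions $x,y$ are local coordinates, and the critical equations are $x^k=y^k=-1$. Where $x=y$, we have $\partial W/\partial X_1=(k+1)x^k$ and $\partial W/\partial X_2=-kx^{k-1}$, so there is no critical point. The sum is thus over unordered pairs of distinct $k$-th roots of $-1$.

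The sum of the $a$-th powers of these roots is $(-1)^{a/k}k$ if $k\mid a$, and zero otherwise. Consequently the sum of $(x+y)^m(xy)^n$ over all ordered pairs of roots is $(-1)^dk^2\sum_j\binom m{kj-n}$. The pairs with $x=y$ contribute $(-1)^dk\,2^m$. The difference is the right side of (5.2), and it counts each critical point twice. ∎
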